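\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathbb B}
\newcommand{\E}{\mathbb E}
\newcommand{\SD}{\mathbb S_D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cU}{\mathcal U}
\newcommand{\tQ}{\widetilde Q}
\newcommand{\lan}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Local cone multipliers by symmetry]{Local cone multipliers and
Cauchy-Szeg\H{o} projections: a short proof by symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ballesta Yag\"ue and Garrig\'os proved that the cone multiplier is locally
bounded from $L^p$ to $L^q$ only when $q\leq 2\leq p$. We give a short,
self-contained proof, in which a single pair of test functions is moved by
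affine symmetries of the operator. The argument also applies to symmetric
cones, and to the Cauchy-Szeg\H{o} projection of every irreducible bounded
symmetric domain of rank $r\geq2$, whether or not it is of tube type.
\end{abstract}

\maketitle

\section{Introduction}

Fix $n\geq3$, and consider the light-cone
\[
\Omega=\big\{\xi=(\xi_1,\xi')\in\R\times\R^{n-1}\,:\,\xi_1>|\xi'|\big\}.
\]
The formula $\widehat{Sf}=\mathbf 1_\Omega\,\widehat f$ defines an orthogonal
projection $S$ in $L^2(\R^n)$, known as the cone multiplier. This note
concerns the local inequality
\begin{equation}\label{Lpq}
\|Sf\|_{L^q(\B)}\leq C\,\|f\|_{L^p(\B)},\qquad f\in C_c^\infty(\B),
\end{equation}
where $\B$ is an open ball centered at the origin. Its radius plays no role,
because $S$ commutes with dilations. Plancherel's theorem and H\"older's
inequality give \eqref{Lpq} for $q\leq2\leq p$. B\'ekoll\'e and Bonami
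\cite{BB} disproved it for $q\geq 2n/(n-2)$ and for $p\leq 2n/(n+2)$, and the
complete answer was found by Ballesta Yag\"ue and Garrig\'os.

\begin{theorem}[\cite{BG}]\label{th1}
For $p,q\in[1,\infty]$, the inequality \eqref{Lpq} is true precisely when
$q\leq2\leq p$.
\end{theorem}

The proof in \cite{BG}, which is the only one we know of, follows the scheme
of Fefferman's theorem on the ball multiplier \cite{Fef}. One extends
\eqref{Lpq} to $\ell^2$-valued functions by the Marcinkiewicz-Zygmund theorem,
and passes to half-space multipliers by a limiting argument (Meyer's lemma).
One then quotes the existence of Besicovitch rectangles, builds tilted boxes
over them, and bounds from below a directional Hilbert transform of each box.
A further step takes care of $n>3$. For other uses of Fefferman's method, see
\cite{KT} and the recent papers \cite{BCRS,dlS}.

Our observation is that the action of $S$ on thin boxes never has to be
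estimated. All the boxes that are needed are images of two fixed ones under
affine maps that commute with $S$. It therefore suffices to know that
$\lan{S\varphi}\psi\neq0$ for \emph{one} pair of test functions with
separated supports. The vector-valued inequality, Meyer's lemma and the
Hilbert transform bound are all replaced by a change of variables, namely
\eqref{key} below, and all dimensions are treated at once.

The underlying mechanism, random signs combined with a Besicovitch
configuration, is still Fefferman's. The configuration we use is the one in
Wolff's survey \cite[\S1]{Wol}, which goes back to Sawyer \cite{Saw}; see also
Keich \cite{Kei}. Its properties take a few lines, and we prove them. Moving
wave packets by shears and parabolic dilations is a familiar device from
restriction theory.

The interest in \eqref{Lpq} comes from complex analysis. Let $D$ be a bounded
symmetric domain in its standard realization, and $\Sigma$ its Shilov boundary,
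with the probability measure invariant under the automorphisms of $D$ that fix
$0$. The Cauchy-Szeg\H{o} projection $\SD$ is the orthogonal projection of
$L^2(\Sigma)$ onto the Hardy space $H^2(D)$. Since our argument hardly uses the
Fourier transform, it also gives the following.

\begin{theorem}\label{th2}
Let $D$ be an irreducible bounded symmetric domain of rank $r\geq2$, and let
$p,q\in[1,\infty]$. Then $\SD$ is bounded from $L^p(\Sigma)$ to $L^q(\Sigma)$
precisely when $q\leq2\leq p$.
\end{theorem}

For domains of tube type this is due to \cite{BG}. The remaining domains are
listed as an open case in \cite[\S4.1]{BG}, even for $p=q$.

The whole proof of Theorem \ref{th1} is in \S\ref{S2}. The later sections are
complements: \S\ref{S3} exhibits the same symmetries in a general symmetric
cone, and \S\ref{S4} proves Theorem \ref{th2}.

\section{Proof of Theorem \ref{th1}}\label{S2}

After an orthogonal change of coordinates,
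\[
\Omega=\big\{x\in\R^n\,:\,x_1>0,\ \ 2x_1x_n>x_2^2+\dots+x_{n-1}^2\big\}.
\]
Call an invertible affine map $T$ a \emph{symmetry} if
$S(f\circ T^{-1})=(Sf)\circ T^{-1}$ for all $f\in L^2$. Translations are
symmetries. So is every linear map of $\Omega$ onto itself, since its transpose
also preserves the self-dual cone $\Omega$. We shall use the maps
\begin{align*}
P_\delta x&=(x_1,\ \delta x_2,\dots,\delta x_{n-1},\ \delta^2x_n),
&&\delta>0,\\
G_sx&=(x_1,\ x_2+sx_1,\ x_3,\dots,x_{n-1},\ x_n+sx_2+\tfrac12s^2x_1),
&&s\in\R.
\end{align*}

\subsection{Two lemmas}
The first lemma says that $S$ is not a local operator. We write
$\lan fg=\int f\bar g$ and $\tQ=(2,3)\times(0,1)^{n-1}$.

\begin{lemma}\label{L1}
There are a box $Q=[0,1]\times[-\rho,\rho]^{n-1}$ and functions
$\varphi,\psi\in C_c^\infty(\R^n)$, supported in $Q$ and $\tQ$ respectively,
such that $|\psi|\leq1$ and $\lan{S\varphi}\psi=1$.
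\end{lemma}

\begin{proof}
Take any nonzero $\psi\in C_c^\infty(\tQ)$ with $0\leq\psi\leq1$. Then
$\widehat\psi\neq0$ near the origin, so $S\psi\neq0$. Since
$\Omega\subset\{\xi_1>0\}$, for a.e.\ $x'\in\R^{n-1}$ the function
$S\psi(\cdot,x')$ belongs to $H^2$ of the upper half-plane. By Schwarz
reflection, such a function is zero if it vanishes on an interval. Hence
$S\psi$ does not vanish a.e.\ on the slab $\{0<x_1<1\}$, and some test function
$\varphi$ supported there has $\lan{S\varphi}\psi=\lan\varphi{S\psi}=1$.
\end{proof}

Next, let $N\geq2$ be an integer and $\delta=N^{-N}$. To each of the
$1/\delta$ strings of digits $a\in\{0,\dots,N-1\}^N$ we attach the line
\[
\ell_a(t)=\sum_{k=1}^N\frac{a_k}{N^k}\Big(t-\frac kN\Big)=s_at-b_a,
\qquad\text{where } s_a,b_a\in[0,1].
\]

\begin{lemma}\label{L2}
{\rm(i)} If $t\geq2$ and $a\neq a'$, then $|\ell_a(t)-\ell_{a'}(t)|\geq\delta$.

{\rm(ii)} If $0\leq t\leq1$, the $\rho\delta$-neighborhood of the set
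$\{\ell_a(t)\}_a$ has length at most $(4+2\rho)/N$.
\end{lemma}

\begin{proof}
Both parts use the identity $\sum_{m<k\leq N}(N-1)N^{-k}=N^{-m}-\delta$.

(i) Let $m$ be the first index with $a_m\neq a_m'$. The factors $t-k/N$
decrease with $k$ and are at least $1$, so
\[
|\ell_a(t)-\ell_{a'}(t)|\geq\Big(t-\frac mN\Big)
\big(N^{-m}-(N^{-m}-\delta)\big)\geq\delta.
\]

(ii) Choose $m\in\{1,\dots,N\}$ with $|t-m/N|\leq1/N$. In $\ell_a(t)$, the sum
over $k<m$ takes at most $N^{m-1}$ values. The term $k=m$ and the sum over
$k>m$ each have modulus at most $N^{-m}$. So the neighborhood is covered by
$N^{m-1}$ intervals of radius $(2+\rho)N^{-m}$.
\end{proof}

\subsection{Moving the test functions}\label{S22}
Let $\Lambda$ be the set of $\nu\in\mathbb Z^n$ with $\nu_1=\nu_2=0$ and
$P_\delta\nu\in[0,1)^n$. It has $\delta/\det P_\delta$ elements. For each pair
$j=(a,\nu)$ with $\nu\in\Lambda$, consider the symmetry
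\begin{equation}\label{Tj}
T_jx=G_{s_a}P_\delta(\nu+x)-(0,b_a,0,\dots,0).
\end{equation}
There are $M=1/\det P_\delta$ such maps, and each has Jacobian $1/M$. On the
first two coordinates, $T_j$ acts by
\begin{equation}\label{two}
(x_1,x_2)\longmapsto\big(x_1,\ \ell_a(x_1)+\delta x_2\big).
\end{equation}
We note three properties.
\begin{itemize}
\item[(a)] \emph{All the sets $T_j(Q\cup\tQ)$ lie in a ball $\B$ independent of
$N$.} Indeed, $\delta$, $s_a$, $b_a$ and $P_\delta\nu$ are uniformly bounded.
\item[(b)] \emph{The sets $T_j\tQ$ are pairwise disjoint.} For different $a$,
this follows from \eqref{two} and Lemma \ref{L2}(i). For the same $a$, it holds
because the cubes $\nu+\tQ$ are disjoint.
\item[(c)] \emph{The set $K=\bigcup_jT_jQ$ has measure $O(1/N)$.} This follows
from \eqref{two}, Lemma \ref{L2}(ii) and Fubini's theorem, since $K\subset\B$.
\end{itemize}

\subsection{Conclusion}\label{S23}
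Suppose that \eqref{Lpq} holds with $p<2$ or with $q>2$. Set $p_0=p$ in the
first case and $p_0=q'$ in the second, so that $1\leq p_0<2$. Since $S$ is
self-adjoint, in both cases H\"older's inequality gives
\begin{equation}\label{bil}
|\lan{Sf}g|\leq C'\,\|f\|_{p_0}\|g\|_\infty,\qquad f,g\in C_c^\infty(\B).
\end{equation}
With independent random signs $\varepsilon_j$, put
\[
f=\sum_j\varepsilon_j\,\varphi\circ T_j^{-1},\qquad
g=\sum_j\varepsilon_j\,\psi\circ T_j^{-1}.
\]
Both functions belong to $C_c^\infty(\B)$ by (a). Moreover $|g|\leq1$ by (b),
and $f$ is supported in $K$. Averaging over the signs removes all cross terms.
As the $T_j$ are $M$ symmetries of Jacobian $1/M$, we obtain
\begin{equation}\label{key}
\E\lan{Sf}g=\sum_j\lan{(S\varphi)\circ T_j^{-1}}{\psi\circ T_j^{-1}}
=\lan{S\varphi}\psi=1,
\end{equation}
and likewise $\E\|f\|_2^2=\|\varphi\|_2^2$. Hence, by \eqref{bil} and
H\"older's inequality,
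\[
1\leq C'\,\E\|f\|_{p_0}\leq C'\,|K|^{\frac1{p_0}-\frac12}\,\E\|f\|_2
\leq C'\,|K|^{\frac1{p_0}-\frac12}\,\|\varphi\|_2 .
\]
By (c), the right side tends to $0$ as $N\to\infty$. This contradiction proves
Theorem \ref{th1}.\qed

\section{Extension to symmetric cones}\label{S3}

The second multiplier theorem of \cite{BG} has the same proof.

\begin{theorem}[{\cite[\S3]{BG}}]\label{th3}
Theorem \ref{th1} remains true when $\Omega\subset\R^n$ is any irreducible
symmetric cone of rank $r\geq2$.
\end{theorem}

We use the following facts from \cite[Chapters II--IV]{FK}. The space $V=\R^n$
is a simple Euclidean Jordan algebra, with unit $e$, and $\overline\Omega$ is
its set of squares. The multiplication operators $L(x):y\mapsto xy$ are
self-adjoint and belong to the Lie algebra of the group of linear automorphisms
of $\Omega$. If $c$ is a primitive idempotent, then
\[
V=\R c\oplus V_{1/2}\oplus V_0,
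\]
where the summands are the eigenspaces of $L(c)$ for the eigenvalues
$1,\frac12,0$. For $w\in V_{1/2}$, the operator $L(w)$ maps each of the spaces
$V_{1/2}$ and $\R c\oplus V_0$ into the other. Finally $V_{1/2}\neq\{0\}$, since
otherwise $\R c$ would be a proper ideal.

\begin{proof}[Proof of Theorem \ref{th3}]
Apart from self-duality, \S\ref{S2} used only the existence of orthonormal
coordinates in which $\Omega\subset\{x_1>0\}$, and of automorphisms of $\Omega$
of two kinds:
\begin{itemize}
\item $P_\delta=\diag(1,\delta,\delta^{m_3},\dots,\delta^{m_n})$, with
$m_i\in\{1,2\}$;
\item $G_s$, continuous in $s$ and of determinant $1$, acting on the first two
coordinates by $(x_1,x_2)\mapsto(x_1,x_2+sx_1)$.
\end{itemize}

Scale the inner product so that $|c|=1$, and pick a unit vector $w\in V_{1/2}$.
Complete $c,w$ to an orthonormal basis of eigenvectors of $L(c)$. Then
$x_1=\lan xc$ is positive on $\Omega$, because $c\in\overline\Omega$. Define
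\begin{equation}\label{PG}
\begin{gathered}
P_\delta=\exp\big(2\log\delta\;L(e-c)\big),\qquad G_s=\exp(sX),\\
X=L(w)+2[L(w),L(c)].
\end{gathered}
\end{equation}
(The $G_s$ are the Frobenius transformations of \cite[\S VI.3]{FK}.) The map
$P_\delta$ acts on the three eigenspaces by $1,\delta,\delta^2$, as required.
The operator $L(w)$ has trace zero, hence so has $X$, and $\det G_s=1$. Since
$X^t=L(w)+2[L(c),L(w)]$ and $w^2\in\R c\oplus V_0$, we have
\begin{gather*}
X^tc=\tfrac12w+2\big(\tfrac14w-\tfrac12w\big)=0,\\
X^tw=2cw^2=2\lan{w^2}c\,c=2\lan w{wc}\,c=c.
\end{gather*}
Thus $G_s^tc=c$ and $G_s^tw=w+sc$, which is the required action on
$(x_1,x_2)$.
\end{proof}

\section{Boundedness of Cauchy-Szeg\H{o} projections}\label{S4}

\subsection{The Siegel realization and the transfer principle}
Let $D$ be as in Theorem \ref{th2}. We quote three classical facts.

\smallskip
(A) The Cayley transform maps $D$ biholomorphically onto a Siegel domain
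\[
\cU=\big\{(z,\zeta)\in V_{\mathbb C}\times W\,:\,
\im z-\Phi(\zeta,\zeta)\in\Omega\big\}.
\]
Here $\Omega\subset V$ is an irreducible symmetric cone of rank $r$, and $W$ is
a complex vector space with a Hermitian inner product $(\cdot|\cdot)$; in the
tube case $W=\{0\}$. The map $\Phi$ is given by
$\lan{\Phi(\zeta,\zeta')}x=(R_x\zeta|\zeta')$ for $x\in V$, where the operators
$R_x$ are self-adjoint, depend linearly on $x$, and satisfy
\begin{equation}\label{rep}
R_e=I,\qquad 2R_{xy}=R_xR_y+R_yR_x.
\end{equation}
See \cite{KW} and \cite[Chapter V]{Sat}, or the survey \cite[\S4]{Viv}.

\smallskip
(B) Let $\cN=V\times W$, with Lebesgue measure. The space $H^2(\cU)$ consists of
the holomorphic $F$ such that the functions
$(x,\zeta)\mapsto F(x+iv+i\Phi(\zeta,\zeta),\zeta)$, $v\in\Omega$, are bounded
in $L^2(\cN)$. Their limits as $v\to0$ form a closed subspace $\cH$ of
$L^2(\cN)$. If $f\in\cH$, then for a.e.\ $\zeta$ the Fourier transform of
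$f(\cdot,\zeta)$ vanishes a.e.\ outside $\Omega$. See \cite{KS}.

\smallskip
(C) The inverse Cayley transform induces a diffeomorphism $\kappa$ of $\cN$ onto
an open subset of full measure in $\Sigma$. There is a continuous function $J$
on $\cN$, without zeros, such that $Uh=J\cdot(h\circ\kappa)$ is a unitary map
from $L^2(\Sigma)$ to $L^2(\cN)$ which carries $H^2(D)$ onto $\cH$. See
\cite{Kor}.

\smallskip
From now on, $S$ denotes the orthogonal projection of $L^2(\cN)$ onto $\cH$. By
(C) we have $S=U\SD U^{-1}$, and $\kappa$ pulls the measure of $\Sigma$ back to
$|J|^2\,dx\,d\zeta$. On any ball, $|J|$ is bounded above and below. Hence, if
$\SD$ is bounded from $L^p$ to $L^q$, then $S$ satisfies \eqref{Lpq} for every
ball $\B\subset\cN$. For tube domains, this is one direction of the transfer
principle of \cite{BB}; see also \cite[\S4.3]{BG}.

\subsection{Symmetries}
The affine automorphisms of $\cU$ induce two kinds of maps of $\cN$. The first
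are the translations $(x,\zeta)\mapsto\nu*(x,\zeta)$, of Jacobian $1$, where
\[
(u,\omega)*(x,\zeta)=\big(u+x+2\im\Phi(\omega,\zeta),\ \omega+\zeta\big).
\]
The second are the linear maps $A\oplus B$ with $A\Omega=\Omega$, $B\in GL(W)$
and $A\Phi(\zeta,\zeta')=\Phi(B\zeta,B\zeta')$; these respect the product $*$.
Composition with a map of either kind is a multiple of a unitary operator
taking $\cH$ onto itself. So all these maps are symmetries of $S$.

By \eqref{rep}, the Lie algebra of the group of maps $A\oplus B$ contains
$L(x)\oplus\frac12R_x$. Using these operators in place of $L(x)$ in \eqref{PG},
we extend $P_\delta$ and $G_s$ to symmetries of $S$. To compute them on $W$,
put $Y=R_wR_c$. By \eqref{rep}, $R_c$ is an orthogonal projection and
$R_w=Y+Y^*$. Hence $Y=(I-R_c)R_w$, so that $R_cY=0$ and $Y^2=0$. The extension
of $X$ acts on $W$ as $\frac12R_w+\frac12[R_w,R_c]=Y$. Therefore
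\begin{equation}\label{onW}
P_\delta|_W=R_c+\delta(I-R_c),\qquad G_s|_W=I+sY,
\end{equation}
and $G_s$ still has determinant $1$. The role of the coordinate $x_2$ is now
played by
\[
y=x_2+2\im(Y\zeta|\zeta).
\]

\begin{lemma}\label{L3}
The maps $P_\delta$ and $G_s$ transform $(x_1,y)$ into $(x_1,\delta y)$ and
$(x_1,y+sx_1)$, respectively. If $u_1=0$ and $R_c\omega=0$, translation by
$(u,\omega)$ transforms $(x_1,y)$ into $(x_1,y+u_2)$.
\end{lemma}

\begin{proof}
By \eqref{onW}, $P_\delta$ multiplies $(Y\zeta|\zeta)$ by $\delta$, while $G_s$
adds to it the real number $s|Y\zeta|^2$. This gives the first assertion. The
translation adds $2\im(R_c\omega|\zeta)=0$ to $x_1$. Since $Y\omega=0$, it adds
$u_2+2\im(R_w\omega|\zeta)=u_2+2\im(\omega|Y\zeta)$ to $x_2$, and it adds
$2\im(Y\zeta|\omega)$ to $2\im(Y\zeta|\zeta)$. The sum of these two increments
is $u_2$.
\end{proof}

\subsection{Proof of Theorem \ref{th2}}
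The condition $q\leq2\leq p$ is sufficient because $\Sigma$ has finite measure.
For the converse we repeat \S\ref{S2} on $\cN$, in the coordinates
$(x_1,y,x_3,\dots,x_n,\zeta)$. Here $\zeta$ is written in a real orthonormal
basis of eigenvectors of $R_c$. Replacing $x_2$ by $y$ preserves Lebesgue
measure, test functions and bounded sets.

Define $Q$ and $\tQ$ as before, in these coordinates. Since $J=U1\in\cH$ has no
zeros, some $\psi\in C_c^\infty(\tQ)$ with $|\psi|\leq1$ is not orthogonal to
$\cH$, and so $S\psi\neq0$. By (B), the restriction of $S\psi$ to a.e.\ line in
the $x_1$ direction belongs to $H^2$ of the half-plane. Thus Lemma \ref{L1}
holds, with the same proof.

Let $\Lambda$ be the set of points $\nu=(u,\omega)$ with integer coordinates
such that $u_1=u_2=0$, $R_c\omega=0$, and all the coordinates of $P_\delta\nu$
lie in $[0,1)$. By \eqref{onW}, it again has $\delta/\det P_\delta$ elements.
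In place of \eqref{Tj}, set
\[
T_j(x,\zeta)=(-b_aw,0)*G_{s_a}P_\delta\big(\nu*(x,\zeta)\big),\qquad j=(a,\nu).
\]
These are $M=1/\det P_\delta$ symmetries of Jacobian $1/M$. By Lemma \ref{L3},
they act on $(x_1,y)$ as in \eqref{two}.

Property (a) holds because
$P_\delta(\nu*(x,\zeta))=P_\delta\nu*P_\delta(x,\zeta)$, and (c) follows as
before. For (b), we only need the sets $\nu*\tQ$ to be disjoint. Suppose that
$(u,\omega)*(x,\zeta)=(u',\omega')*(x',\zeta')$, with the first factors in
$\Lambda$ and the second in $\tQ$. The $W$-components give $\omega=\omega'$ and
$\zeta=\zeta'$. Then $u+x=u'+x'$, which forces $u=u'$.

The argument of \S\ref{S23} now applies word for word. It shows that, if $p<2$
or $q>2$, then \eqref{Lpq} fails for a large ball in $\cN$. Hence $\SD$ is not
bounded from $L^p$ to $L^q$.\qed

\end{document}
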